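\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem*{informal}{Theorem \ref{thm:main} (informal)}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}

\title{The Exact Coalition-Size Threshold for Informed Voting\\ with General Signals and Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a vote between two alternatives in which preferences depend on a hidden binary state and any $\xi n$ of the $n$ agents may deviate together. Han, Schoenebeck, Tao, and Xia found the threshold on $\xi$ below which an approximate equilibrium in undominated strategies reaches the informed majority decision. Their theorem requires binary signals, simple majority rule, and exactly two opposed groups, of which the larger is to prevail. We remove all of these restrictions. We determine the exact threshold for every signal structure that never reveals the state, every quota, every ratio of the two groups, and electorates that also contain partisans with arbitrary stakes. This answers two of their three open questions. Partisans create a new obstacle, because opposite partisans can profit from reversing the outcome in both states at once. We also show that the approximation error can be exponentially small but never zero, and we extend the majority case to any number of ordered states. For the third question, on coalitions restricted by a network, we find the threshold exactly when there are subexponentially many maximal coalitions, and within a factor of two in general.
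\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A large electorate can decide well even when each of its members knows little. This is the message of the Condorcet Jury Theorem \citep{condorcet}. The theorem supposes that the voters share one goal and simply report what they know. In many real votes they do neither.

\begin{ex}[A referendum with four kinds of voters]\label{ex:motive}
A city votes on whether to accept ($\bA$) or reject ($\bR$) a rail line. The line will either raise housing prices (state $H$) or lower them (state $L$). Owners want the line only in state $H$, and renters want it only in state $L$. Builders want it in both states, and households on its route want it in neither. Private evidence about the state ranges from a vague impression to a detailed forecast. The proposal may need a supermajority, and the owners need not outnumber the renters.
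\end{ex}

Voters with similar interests can coordinate, but usually only on a limited scale. The \emph{ex-ante Bayesian $k$-strong equilibrium} of \citet{hanK} models this by allowing deviations by groups of at most $k$ agents. \citet{hanB} apply it to a majority and a minority with opposite preferences, who observe binary signals and use simple majority rule. They compute the threshold $\xi^*$ on $k/n$ below which an approximate equilibrium gives the majority its preferred alternative in both states. They leave three questions open: equilibria that favor the minority, electorates that include voters with fixed preferences, and coalitions constrained by a graph. Example~\ref{ex:motive} lies outside their theorem in several ways, so we ask the following.

\begin{center}
\textbf{How large a coalition can an informed decision withstand\\ under general signals, preferences, and quotas?}
\end{center}

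\subsection{Our Contribution}

The \emph{target} is to elect $\bA$ in state $H$ and $\bR$ in state $L$. We call an agent \emph{aligned} if she wants the target in both states, \emph{opposed} if she wants it in neither, and \emph{partisan} if she always wants the same alternative.

\begin{informal}
For every signal structure, quota, and mixture of aligned, opposed, and partisan agents, an explicit formula gives a threshold $\xi^*>0$ with the following property. An approximate $\xi n$-strong equilibrium in undominated strategies that reaches the target with probability tending to $1$ exists if and only if $\xi<\xi^*$.
\end{informal}

The formula has two regimes. In the \emph{contested} regime, the opposed agents could overturn the target if all of them acted together. Here the threshold is attained by simple profiles. The aligned agents share one strategy, some opposed agents vote for a fixed alternative, and the other opposed agents share one strategy. The four segments of the curve of \citet{hanB} are all instances of this one formula. When the aligned fraction $\alpha$ is small, the formula equals $\alpha\Delta/2$, where $\Delta$ is the total variation distance between the two signal distributions.

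In the \emph{secure} regime, the opposed agents cannot win alone, and without partisans the threshold is infinite. With partisans it can be finite. A supporter of $\bA$ who cares mostly about $L$ and a supporter of $\bR$ who cares mostly about $H$ both gain when the outcome is reversed in both states. The threshold then depends on cardinal utilities.

Three further results accompany the main theorem. Theorem~\ref{thm:exact} shows that the approximation cannot be removed. Theorem~\ref{thm:states} gives the threshold for any number of ordered states when the aligned agents can decide the vote. Theorem~\ref{thm:network} treats networks and other restrictions on who can deviate together.

\subsection{Related Works}

\citet{asb} showed that informative voting need not be a Nash equilibrium, and \citet{fp} showed that large elections can nevertheless aggregate information. Opposed preferences are studied under individual deviations by \citet{kimfey} and \citet{bhatt}. \citet{barelli} study aggregation under general information structures.

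Coalitional deviations are considered by \citet{st} and \citet{hanW}. The latter paper allows partisans and quotas, but it has no opposed agents, and its monotonicity assumption on utilities excludes the trade between partisans described above. It also gives instances with no exact strong equilibrium. \citet{deng} treat two opposed groups with binary signals and coalitions of unlimited size.

The closest work is \citet{hanB}, and we take several ideas from it. These are the analysis through expected vote shares (which goes back to \citealp{hanW}), the focus on two extreme deviations, and a variance bound for the case $\xi=\xi^*$. That paper also finds, for binary signals, that at the optimum the minority splits into two classes, one of which votes for a fixed alternative. Its argument relies on the undominated strategies forming two line segments. We replace it by a convexity argument that works for all signals. The extension to many states uses the classical single-crossing argument of \citet{kr}.

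\section{Preliminaries}

There are $n$ agents, each of whom votes for $\bA$ or $\bR$. For a fixed quota $\mu\in(0,1)$, $\bA$ wins if it receives more than $\mu n$ votes, and $\bR$ wins otherwise. The state $W\in\{H,L\}$ has prior probability $P_W>0$. Given $W$, the agents receive independent signals from a distribution $Q_W$ on an arbitrary measurable space. We assume that $Q_H\ne Q_L$ and that no signal reveals the state, meaning that $Q_H$ and $Q_L$ are mutually absolutely continuous. Their total variation distance is $\Delta\in(0,1)$.

A vote or an outcome is \emph{correct} if it is $\bA$ in state $H$ or $\bR$ in state $L$. Agent $i$ has utility $v_i:\{H,L\}\times\{\bA,\bR\}\to\{0,\dots,B\}$ and a strict preference in each state. Let $c_{iW}$ be her utility for the correct outcome minus her utility for the other outcome in state $W$, so $1\le|c_{iW}|\le B$. There are four types.
\begin{center}
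\begin{tabular}{lcccc}
\hline
Type & aligned & opposed & friendly & unfriendly\\ \hline
Signs of $(c_{iH},c_{iL})$ & $(+,+)$ & $(-,-)$ & $(+,-)$ & $(-,+)$\\
Fraction & $\alpha>0$ & $\beta>0$ & $\alpha_F\ge0$ & $\alpha_U\ge0$\\ \hline
\end{tabular}
\end{center}
The friendly and unfriendly agents are the partisans. Put
\[
\tau=(\tau_H,\tau_L)=(\mu-\alpha_F,\ 1-\mu-\alpha_U),\qquad\text{so that}\qquad \tau_H+\tau_L=\alpha+\beta .
\]
The non-partisans must supply a share $\tau_W$ of correct votes in state $W$. We assume $\tau_H,\tau_L>0$, so neither partisan group decides the vote alone. The target is the \emph{informed majority decision}, that is, the outcome of the vote under a known state, when $\alpha>\max(\tau_H,\tau_L)$. We do not assume this inequality.

A strategy $\sigma$ is a measurable map from signals to probabilities of voting for $\bA$. For a profile $\Sigma$, let $e_W$ be the probability of the incorrect outcome in state $W$. The \emph{fidelity} is $1-P_He_H-P_Le_L$. Primes denote values after a deviation. A deviation changes the ex-ante utility of agent $i$ by
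\begin{equation}\label{eq:gain}
-c_{iH}x_H-c_{iL}x_L,\qquad\text{where } x_W=P_W(e_W'-e_W).
\end{equation}

\paragraph{Accuracy vectors.}
A strategy matters only through its probabilities of voting correctly,
\[
z=(z_H,z_L)=\Big(\int\sigma\,dQ_H,\ \int(1-\sigma)\,dQ_L\Big),
\]
and we identify it with this vector. Inequalities between vectors, strict or weak, are meant in both coordinates. The set $Z$ of accuracy vectors is compact, convex, and invariant under $z\mapsto\one-z$, where $\one=(1,1)$. It contains $\va=(1,0)$ (always vote $\bA$) and $\vr=(0,1)$ (always vote $\bR$). By mutual absolute continuity, all its other points lie in $(0,1)^2$. The quantity $I(z)=z_H+z_L-1$ ranges over $[-\Delta,\Delta]$ on $Z$.

Let $g(x)=\min\{z_H:z\in Z,\ z_L=x\}$. This function is convex and continuous on $[0,1]$, and it decreases strictly from $1$ to $0$. Define
\[
\Gamma=\{(g(x),x):0\le x\le1\},\qquad \Gamma^+=\one-\Gamma .
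\]
These curves join $\va$ to $\vr$ and consist of the Pareto-minimal and the Pareto-maximal points of $Z$, respectively. We have $I\le0$ on $\Gamma$. By the Neyman--Pearson lemma, both curves are traced by cutoff rules for the likelihood ratio.

If agent $i$ plays $z^i$, the \emph{margins} of the profile are
\[
(m_H,m_L)=\frac1n\sum_i z^i-(\mu,1-\mu).
\]
By Hoeffding's inequality, $e_W\le \exp(-2m_W^2n)$ if $m_W>0$, and $1-e_W\le \exp(-2m_W^2n)$ if $m_W<0$.

\paragraph{Non-dominated strategies.}
A strategy is \emph{weakly dominated} if another strategy is at least as good against every profile of the other agents and better against some profile. Otherwise it is \emph{undominated}. The following lemma is proved in Appendix~\ref{apx:dom}.

\begin{lem}\label{lem:dom}
(a) The only undominated strategy of a friendly agent is $\va$, and that of an unfriendly agent is $\vr$. Every undominated strategy of an opposed agent lies in $\Gamma$.

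(b) Fix $w\in\Gamma\setminus\{\va,\vr\}$. For all large $n$, $w$ is undominated for every opposed agent, and $\one-w$ is undominated for every aligned agent.
\end{lem}

\paragraph{Sequence of environments.}
We let $n\to\infty$ and keep all other parameters fixed. There are $\alpha n+O(1)$ aligned and $\beta n+O(1)$ opposed agents, whose utilities may vary with $n$. Each partisan utility function is held by a fixed fraction of the agents, up to $O(1)$ agents.

A profile is an \emph{$\varepsilon$-ex-ante Bayesian $k$-strong equilibrium} if no group of at most $k$ agents can change its strategies so that no member loses and some member gains more than $\varepsilon$.

\begin{dfn}\label{def:sus}
A number $\xi>0$ is \emph{sustainable} if there is a sequence of profiles $\{\Sigma_n\}$ such that
\begin{enumerate}
\item for all large $n$, all strategies in $\Sigma_n$ are undominated;
\item the fidelity of $\Sigma_n$ tends to $1$; and
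\item $\Sigma_n$ is an $\varepsilon_n$-ex-ante Bayesian $\xi n$-strong equilibrium, where $\varepsilon_n\to0$.
\end{enumerate}
\end{dfn}

\section{Group Size Robustness of Equilibria in General Electorates}

We first record the known result, which our proofs do not use. For binary signals $\{h,\ell\}$, write $p=Q_H(h)$ and $q=Q_L(\ell)$, labeled so that $\Delta=p+q-1>0$.

\begin{thm}[\citealp{deng,hanB}]\label{thm:old}
Suppose that signals are binary with $p\le q$, that $\mu=\frac12$, that there are no partisans, and that $\alpha>\frac12$. If $\alpha>\frac12+\frac{1-p}{2q}$, every $\xi$ is sustainable. Otherwise $\xi$ is sustainable exactly when it lies below an explicit function of $\alpha$ with at most four segments.
\end{thm}

Our main theorem needs none of these hypotheses.

\begin{thm}[Threshold $\xi^*$]\label{thm:main}
In every sequence of environments, $\xi>0$ is sustainable if and only if $\xi<\xi^*$, where $\xi^*\in(0,\infty]$ is given by \eqref{eq:contested} or \eqref{eq:secure} below. For $\xi<\xi^*$, both $\varepsilon_n$ and the error probabilities can be made $\exp(-\Omega(n))$.
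\end{thm}

\subsection{Explicit Form of the Threshold}

The environment is \emph{secure} if $\alpha z>\tau$ for some $z\in Z$, and \emph{contested} otherwise.

\paragraph{Contested environments.}
If the aligned agents play $z$, the \emph{shortfall} in state $W$ is $d_W=d_W(z)=\max(\tau_W-\alpha z_W,0)$. For $z\in Z$ and $w\in\Gamma$, let
\[
\xi_{\bA}(z,w)=\frac{\beta-d_H-d_L\,\frac{1-w_H}{w_L}}{2-w_H}\quad(w\ne\va),\qquad
\xi_{\bR}(z,w)=\frac{\beta-d_L-d_H\,\frac{1-w_L}{w_H}}{2-w_L}\quad(w\ne\vr).
\]
The threshold is
\begin{equation}\label{eq:contested}
\xi^*=\max\Big\{\sup_{z,w}\xi_{\bA}(z,w),\ \sup_{z,w}\xi_{\bR}(z,w)\Big\}.
\end{equation}
The two expressions are exchanged by swapping $H$ with $L$ and $\bA$ with $\bR$. This is the symmetry to which the proofs refer. Let $\xi^\circ=\max_{z\in Z}(\beta-d_H-d_L)$. Then
\begin{equation}\label{eq:sandwich}
0<\xi^\circ/2\le\xi^*\le\xi^\circ\le\beta .
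\end{equation}
For the first inequality, move $z$ slightly from $\tau/(\alpha+\beta)$ toward a point with $I=\Delta$, so that $\beta-d_H-d_L=\alpha I(z)>0$. For the second, take $w=\vr$ in $\xi_{\bA}$. The third holds because $w_H+w_L\le1$ on $\Gamma$.

\paragraph{Secure environments.}
The \emph{stake ratio} of a partisan $i$ is $\nu_i=|c_{iH}/c_{iL}|$. Let $F(\nu)$ be the fraction of all agents who are friendly with ratio at most $\nu$. Let $U(\nu)$ be the fraction who are unfriendly with ratio at least $\nu$. The set
\[
T=\bigcup_{\nu>0}\,[0,F(\nu)]\times[0,U(\nu)]
\]
is a finite union of rectangles. It lists the masses of friendly and unfriendly agents who can agree on a trade between the states. With $\min\emptyset=\infty$, define
\begin{equation}\label{eq:kappa}
\kappa(z)=\min\big\{\beta+f+u:\ (f,u)\in T,\ w\in Z,\ \alpha z+(\beta+f+u)w\le\tau+(f,u)\big\}.
\end{equation}
The threshold is
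\begin{equation}\label{eq:secure}
\xi^*=\sup\{\kappa(z):z\in Z,\ \alpha z>\tau\}.
\end{equation}
When $\alpha z>\tau$, the constraint in \eqref{eq:kappa} forces $f,u>0$. Hence $\xi^*>\beta$ in this regime.

\subsection{Shape Analysis of the Threshold}

The three corollaries below are proved in Appendix~\ref{apx:coro}.

\begin{coro}[Binary signals]\label{cor:binary}
Consider a contested environment with binary signals. If $\alpha q\ge\tau_L$, then $\xi^*=\Delta\tau_L/q$. If $\alpha p\ge\tau_H$, then $\xi^*=\Delta\tau_H/p$. Otherwise $\xi^*=\max\{\Xi(\tau_L;p,q),\Xi(\tau_H;q,p)\}$, where
\[
\Xi(y;p,q)=\max\left\{\frac{\Delta(\alpha-y)}{1-q},\ \max_{0\le t\le1}\frac{\Delta(\alpha-yt)}{(1-qt)(2-(1-p)t)}\right\}.
\]
In particular, if $\mu=\frac12$, there are no partisans, $p\le q$, and $0<\alpha\le\frac12$, then
\[
\xi^*=\begin{cases}
\alpha\Delta/2, & \alpha\le\frac1{1+2q-p},\\[1ex]
\dfrac{\Delta}{2\Big(\sqrt{(1-p)(1-2\alpha q)}+\sqrt{2q(1-\alpha(1-p))}\Big)^2}, & \alpha>\frac1{1+2q-p}.
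\end{cases}
\]
\end{coro}

In the setting of Theorem~\ref{thm:old}, the value $\Delta\tau_L/q$ is the flat segment of \citet{hanB}, and the first term of $\Xi$ is their steep segment. An interior maximizer $t$ gives their non-linear segment, and $t=0$ gives their tail. The last display continues their curve to equilibria that favor the minority.

\begin{coro}[A universal tail]\label{cor:tail}
If $\alpha\le\frac23\min(\tau_H,\tau_L)$, then $\xi^*=\alpha\Delta/2$ for every signal structure. The constant $\frac23$ cannot be increased.
\end{coro}

\begin{coro}[Trade between partisans]\label{cor:trade}
Consider a secure environment.
\begin{enumerate}
\item[(a)] If $\nu_i>\nu_j$ for all friendly $i$ and unfriendly $j$, or if $\alpha>\max(\mu,1-\mu)$, then $\xi^*=\infty$.
\item[(b)] If $\alpha\one-\tau\in T$, and $\alpha z>\tau$ for some $z$ with $I(z)=\Delta$, then $\xi^*=\alpha$.
\end{enumerate}
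\end{coro}

\begin{ex}[Stakes matter]
Let $\mu=\frac12$, $p=q=0.9$, $\alpha=\alpha_F=\alpha_U=0.3$, and $\beta=0.1$. In each state, $60\%$ of the agents prefer the target. If friendly agents have stake ratio $2$ and unfriendly agents have ratio $\frac12$, then $\xi^*=\infty$. Exchanging the two ratios changes no agent's preferred alternative in either state, but it gives $\xi^*=0.3$.
\end{ex}

\subsection{Exact Equilibria, Many States, and Networks}

The results of this subsection are proved in Appendix~\ref{apx:ext}. First, the approximation in Theorem~\ref{thm:main} is necessary in every environment.

\begin{thm}[No exact equilibria]\label{thm:exact}
If $\{\Sigma_n\}$ satisfies Definition~\ref{def:sus} for some $\xi>0$, then $\varepsilon_n>0$ for all large $n$.
\end{thm}

Next, consider states $1,\dots,K$ with positive priors, and signals $1,\dots,M$, where $M\ge2$ and all $Q_k(j)>0$. Assume \emph{strictly monotone likelihood ratios}: $Q_{k'}(j)/Q_k(j)$ increases strictly in $j$ whenever $k<k'$. Fix adjacent states $L$ and $H=L+1$, and let the target be $\bR$ in states $k\le L$ and $\bA$ in states $k\ge H$. In every state, aligned agents prefer the target, opposed agents prefer the other alternative, friendly agents prefer $\bA$, and unfriendly agents prefer $\bR$. The other definitions are unchanged.

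\begin{thm}[Many states]\label{thm:states}
In this model, suppose that $\alpha>\max(\mu,1-\mu)$. If the two-state environment with signal distributions $(Q_H,Q_L)$ is secure, every $\xi$ is sustainable. If it is contested, $\xi$ is sustainable if and only if it is less than the value \eqref{eq:contested} for $(Q_H,Q_L)$.
\end{thm}

Finally, return to two states, and allow only the groups in a family $\mathcal C_n$ to deviate. The family is closed under subsets; the cliques of a graph are an example. We call $\{\mathcal C_n\}$ \emph{sustainable} if Definition~\ref{def:sus} holds with these groups in place of the groups of size at most $\xi n$. It has \emph{capacity} $\xi\in(0,\beta]$ if every allowed group has at most $\xi n+O(1)$ non-aligned members and some allowed group consists of $\xi n+O(1)$ opposed agents. Without partisans, the capacity is just the relative size of the largest allowed group of opposed agents.

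\begin{thm}[Networks]\label{thm:network}
In a contested environment, let $\{\mathcal C_n\}$ have capacity $\xi$. It is sustainable if $\xi<\xi^*$, and it is not sustainable if $\xi\ge\xi^\circ$. If $\mathcal C_n$ has $\exp(o(n))$ maximal groups, it is sustainable if and only if $\xi<\xi^\circ$.
\end{thm}

The last case covers disjoint communities and the cliques of chordal graphs. By \eqref{eq:sandwich}, no such restriction can more than double the threshold. In the range of Corollary~\ref{cor:tail} we have $\xi^\circ=\alpha\Delta$, so the factor of two is attained.

\section{Proof Sketch}

The full proof of Theorem~\ref{thm:main} is in Appendices~\ref{apx:tech} and~\ref{apx:full}. Two lemmas first reduce the problem to margins. A profile is stable if every group that can erase a margin contains someone who would object. It is unstable if opposed agents alone can bring a margin down to zero.

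\paragraph{Contested environments.}
The opposed agents are spread along $\Gamma$. The strongest attack on state $H$ uses the mass $\xi$ nearest to $\va$, and the strongest attack on $L$ uses the mass $\xi$ nearest to $\vr$. We look for the arrangement that leaves the most correct votes after these attacks, in three steps.
\begin{enumerate}
\item By monotonicity, the two outer masses can be moved inward. By convexity, the middle mass can be moved outward. Two points of $\Gamma$ remain.
\item Move the two points so that the guarantee in state $L$ stays fixed. The guarantee in state $H$ is convex along this motion. So either the points merge, or one of them reaches an end of $\Gamma$.
\item If the points merge, the opposed agents can all move to $\va$ or all move to $\vr$, provided that the aligned agents adjust.
\end{enumerate}
The surviving profiles give \eqref{eq:contested}. In each of them one margin exceeds $\xi$, so no group can reverse both states, and partisans cannot trade.

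\paragraph{Secure environments.}
When $\alpha z>\tau$, reversing state $H$ requires friendly agents, and they agree only if state $L$ is reversed too. The same holds for $L$ and unfriendly agents. Formula \eqref{eq:kappa} gives the smallest group that can erase both margins. Such a group can tune the two error probabilities so that no member loses.

\section{Conclusion and Future Works}

We determined the coalition-size threshold for two states with general signals, all four preference types, any quota, and any ratio of aligned to opposed agents. Two extensions remain incomplete. With more than two states, we have not treated unordered states, agents with different cutoff states, or $\alpha\le\max(\mu,1-\mu)$. For graphs with exponentially many maximal cliques, we locate the threshold only between $\xi^*$ and $\xi^\circ\le2\xi^*$.

\appendix

\section{Proof of Lemma~\ref{lem:dom}}\label{apx:dom}

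Let $\pi_W$ be the probability in state $W$ that agent $i$ is pivotal, that is, that exactly $\lfloor\mu n\rfloor$ of the others vote for $\bA$. Moving from $z$ to $z'$ changes her utility by
\begin{equation}\label{eq:pivot}
\sum_W P_W\,c_{iW}\,\pi_W\,(z'_W-z_W).
\end{equation}
Some deterministic profile of the others has $\pi_H=\pi_L=1$. Part (a) now follows from the signs of $c_{iW}$.

For (b), consider an aligned agent and $z=\one-w$. The function $g$ has a finite negative subgradient at every interior point. So $z$ maximizes $y\cdot z$ over $Z$ for some vector $y>0$. Choose a set $S$ of signals with $Q_H(S)>Q_L(S)$. Let $\lfloor\mu n\rfloor$ of the others vote for $\bA$ exactly on $S$, and let the rest vote for $\bR$. Then $\pi_W=Q_W(S)^{\lfloor\mu n\rfloor}$, so $\pi_H/\pi_L\to\infty$. The complement of $S$ gives a second profile, with $\pi_H/\pi_L\to0$.

For large $n$, the two resulting vectors $(P_Wc_{iW}\pi_W)_W$ are linearly independent, and $y$ is a combination of them with positive coefficients. Suppose that $z'$ is at least as good as $z$ against both profiles. Since $y\cdot(z'-z)\le0$, the sum \eqref{eq:pivot} vanishes for both, and so $z'=z$. Thus $z$ is undominated. The proof for an opposed agent is the same with signs reversed. \qed

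\section{Technical Lemmas on Margins}\label{apx:tech}

A group is \emph{allowed} if it has at most $\xi n$ members or, for Theorem~\ref{thm:network}, if it belongs to $\mathcal C_n$. The two lemmas below adapt arguments of \citet{hanW,hanB}.

\begin{lem}\label{lem:stable}
Consider profiles in which the aligned agents play a fixed $z\in Z$, each opposed agent plays a point from a fixed finite subset of $\Gamma$, friendly agents play $\va$, and unfriendly agents play $\vr$. Suppose that, for some $\delta>0$ and all large $n$, both margins are at least $\delta$, and every deviation by an allowed group $D$ without aligned members satisfies one of the following:
\begin{enumerate}
\item[(i)] $m'_H\ge\delta$ and $m'_L\ge\delta$;
\item[(ii)] $m'_L\ge\delta$ and $D$ has a friendly member;
\item[(iii)] $m'_H\ge\delta$ and $D$ has an unfriendly member;
\item[(iv)] $D$ has a friendly member $i$ and an unfriendly member $j$ with $\nu_i>\nu_j$.
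\end{enumerate}
Then Definition~\ref{def:sus} can be met with $\varepsilon_n$ and both errors at most $\exp(-\Omega(n))$.
\end{lem}

\begin{proof}
Raise $z$ to a point of $\Gamma^+$. If a non-partisan now plays $\va$ or $\vr$, move her along her curve to a fixed interior point within $\delta/2$ in each coordinate. This lowers every margin, before or after a deviation, by at most $\delta/2$. By Lemma~\ref{lem:dom}, all strategies are undominated for large $n$. Both errors are at most $\eta=\exp(-\delta^2n/2)$, so $x_W\ge-\eta$ in \eqref{eq:gain}.

Take a deviation in which no member loses. If the group has an aligned member, or if one of (i)--(iii) holds, then some member $i$ has $c_{iW}>0$ or $e'_W\le\eta$ in each state $W$. Each of her two terms $-c_{iW}x_W$ is then at most $B\eta$. Their sum is nonnegative, so each is also at least $-B\eta$. Hence $|x_W|\le B\eta$ in both states.

In case (iv), we have $\nu_ix_H\le x_L\le\nu_jx_H$. This forces $x_H\le0$ and then $x_L\le0$, so $|x_W|\le\eta$. In all cases, no agent gains more than $2B^2\eta$.
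\end{proof}

\begin{lem}\label{lem:attack}
Let $\{\Sigma_n\}$ meet Definition~\ref{def:sus}. Suppose that for each $n$ some allowed group consists of $\zeta n+O(1)$ opposed agents, where $\zeta>0$. There is $c>0$ such that, for every constant $C$ and all large $n$:
\begin{enumerate}
\item[(a)] at least $cn$ aligned agents play points of $[c,1-c]^2$;
\item[(b)] every deviation without aligned agents that has $m'_W\le C/n$ has $e'_W\ge\frac13$;
\item[(c)] no allowed group of opposed agents can achieve $m'_W\le C/n$ in either state.
\end{enumerate}
\end{lem}

\begin{proof}
If $e'_W\ge\frac13$ in some state, every opposed agent gains at least $P_W/3-o(1)$ by \eqref{eq:gain}. For large $n$, no allowed group of opposed agents can achieve this. Hence (b) implies (c).

For (a), let the given group $D$ switch to $\vr$ in one deviation and to $\va$ in another. The margin in $H$ after the first plus the margin in $L$ after the second equals
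\[
\frac1n\sum_{i\notin D}I(z^i)-\frac{|D|}n\ \le\ \frac1n\sum_{i\text{ aligned}}I(z^i)-\zeta+O(1/n).
\]
Here we used that $I(z^i)\le0$ for non-aligned agents, by Lemma~\ref{lem:dom}(a). By Hoeffding's inequality and the first paragraph, each of the two margins is at least $-o(1)$. So $\sum_{i\text{ aligned}}I(z^i)\ge\zeta n/2$ for large $n$. Since $I\le1$, at least $\zeta n/4$ aligned agents have $I(z^i)\ge\zeta/4$. The set $\{z\in Z:I(z)\ge\zeta/4\}$ is a compact subset of $(0,1)^2$, which proves (a).

By (a), after any deviation without aligned agents, the number of correct votes has variance $\Omega(n)$ in each state. If its mean exceeds the required number by at most $O(1)$, the Berry--Esseen theorem gives $e'_W\ge\frac12-o(1)$. This proves (b).
\end{proof}

When all groups of size at most $\xi n$ are allowed, Lemma~\ref{lem:attack} applies with $\zeta=\min(\xi,\beta)$.

\section{Full Proof}\label{apx:full}

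Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:clow}--\ref{prop:sup}.

\subsection{A Geometric Lemma}

\begin{lem}\label{lem:unanimous}
Let $0\le s\le\beta$, $z\in Z$, and $w\in\Gamma$ satisfy $\alpha z+sw>\tau$. Then there is $\tilde z\in Z$ with $\alpha\tilde z+s\va>\tau$ or $\alpha\tilde z+s\vr>\tau$.
\end{lem}

\begin{proof}
We may assume $z\in\Gamma^+$, so that $\one-z\in\Gamma$. The coordinates of $\alpha z+sw$ sum to more than $\alpha+\beta\ge\alpha+s$. Since $I(w)\le0$, this gives $I(z)>0$.

Along $\Gamma$, the point $w$ lies between $\va$ and $\one-z$, or between $\one-z$ and $\vr$. By symmetry, assume the former, so that $w_L\le x:=1-z_L$. Let $\rho=z_H/x=(1-g(x))/x$. Then $\rho>1$ because $I(z)>0$. Convexity of $g$ gives $w_H\le1-\rho w_L$. With $y=\alpha x-sw_L$, we obtain
\[
\alpha z+sw\le(s+\rho y,\ \alpha-y).
\]
The coordinates on the right sum to $\alpha+s+(\rho-1)y$, so $y>0$. Therefore $\lambda=y/(\alpha x)$ lies in $(0,1]$. The point $\tilde z=\lambda z+(1-\lambda)\vr$ belongs to $Z$ and satisfies $\alpha\tilde z+s\va=(s+\rho y,\alpha-y)>\tau$.
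\end{proof}

\subsection{Contested Environments}

Throughout this subsection, $s=\beta-\xi$.

\begin{prop}[Lower bound]\label{prop:clow}
In a contested environment, every $\xi\in(0,\xi^*)$ is sustainable, with exponentially small $\varepsilon_n$ and errors.
\end{prop}

\begin{proof}
Up to symmetry, it suffices to find $z\in Z$, $w\in\Gamma$, and $\gamma\in[0,\beta]$ with
\begin{equation}\label{eq:design}
\alpha z_H+\beta-\gamma(1-w_H)>\tau_H+\xi,\qquad \alpha z_L+\max(\gamma-\xi,0)\,w_L>\tau_L .
\end{equation}
Indeed, let the aligned agents play $z$, let $\gamma n+O(1)$ opposed agents play $w$, and let the other opposed agents play $\va$. By the first inequality, $m_H$ exceeds $\xi$ by a constant. So $m'_H$ is at least a positive constant after any allowed deviation. A group of opposed and friendly agents can lower $m_L$ only through its members who play $w$. By the second inequality, such a group leaves $m'_L$ at least a positive constant. Thus (i) or (iii) of Lemma~\ref{lem:stable} always holds.

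By symmetry, assume $\xi<\xi_{\bA}(z,w)$. This inequality can be written as
\[
d_H<s-\Big(\xi+\frac{d_L}{w_L}\Big)(1-w_H).
\]
Hence a number $\gamma$ slightly larger than $\xi+d_L/w_L$ satisfies
\[
d_H<s-\gamma(1-w_H),\qquad d_L<(\gamma-\xi)w_L .
\]
If $\gamma\le\beta$, this gives \eqref{eq:design}.

Otherwise $\gamma>s>\gamma(1-w_H)>0$. Choose $\tilde w\in\Gamma$ with $s(1-\tilde w_H)=\gamma(1-w_H)$. Then $\tilde w_L>w_L$. Since $(1-g(x))/x$ is nonincreasing, $s\tilde w_L\ge\gamma w_L$. Therefore $s\tilde w>(d_H,d_L)$, and so $\alpha z+s\tilde w>\tau$. Lemma~\ref{lem:unanimous} now gives \eqref{eq:design} with $\gamma=0$, or its symmetric version.
\end{proof}

\begin{prop}[Upper bound]\label{prop:cup}
In a contested environment, no $\xi\ge\xi^*$ is sustainable.
\end{prop}

\begin{proof}
Sustainability passes to smaller $\xi$, and $0<\xi^*\le\beta$. So it suffices to show that every sustainable $\xi\le\beta$ satisfies $\xi<\xi^*$.

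Take a profile $\Sigma_n$ from Definition~\ref{def:sus} with $n$ large, and let $z\in Z$ be the average strategy of the aligned agents. By Lemma~\ref{lem:dom}(a), the opposed agents play points of $\Gamma$. Sort them by their second coordinate, and give them equal subintervals of $[0,\beta]$. This defines a nondecreasing step function $x(t)$ such that the agent at $t$ plays $(g(x(t)),x(t))$. Put
\[
G_H=\int_\xi^\beta g(x(t))\,dt,\qquad G_L=\int_0^s x(t)\,dt .
\]
If the first $\xi n-O(1)$ opposed agents switch to $\vr$, then $m'_H=\alpha z_H+G_H-\tau_H+O(1/n)$. If the last $\xi n-O(1)$ switch to $\va$, then $m'_L=\alpha z_L+G_L-\tau_L+O(1/n)$. By Lemma~\ref{lem:attack}(c),
\begin{equation}\label{eq:guarantee}
\alpha z+G>\tau .
\end{equation}
The environment is contested, so $G\ne0$, and therefore $s>0$.

\medskip\noindent\emph{Step 1: reduction to two points.}
We claim that, up to symmetry, one of the following holds for some $w\in\Gamma$:
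\begin{align}
G&\le sw,\label{eq:form1}\\
G&\le\big(s-\gamma(1-w_H),\ (\gamma-\xi)w_L\big),\qquad\text{where } w\ne\va\text{ and }\xi\le\gamma\le s.\label{eq:form2}
\end{align}
If $s\le\xi$, monotonicity of $x$ and $g$ gives \eqref{eq:form1} with $w_L=x(s)$.

Suppose that $s>\xi$, and let $a=x(\xi)$ and $b=x(s)$. For $t\in[\xi,s]$, write $x(t)=(1-\lambda(t))a+\lambda(t)b$ with $\lambda(t)\in[0,1]$. Let $c=\int_\xi^s\lambda(t)\,dt\in[0,s-\xi]$. We have $x(t)\le a$ on $[0,\xi]$ and $g(x(t))\le g(b)$ on $[s,\beta]$. Using convexity of $g$ for $t\in[\xi,s]$, we get
\begin{equation}\label{eq:twopoint}
G_H\le(s-\xi-c)\,g(a)+(\xi+c)\,g(b),\qquad G_L\le(s-c)\,a+c\,b .
\end{equation}
Now fix $c$, and move $(a,b)$ within the triangle $0\le a\le b\le1$ while keeping $(s-c)a+cb$ constant. The pair ranges over a segment, and the bound on $G_H$ is convex along it. Hence \eqref{eq:twopoint} still holds at an endpoint of the segment, which lies on the boundary of the triangle. There are three cases.
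\begin{itemize}
\item If $a=b$, we get \eqref{eq:form1} with $w=(g(a),a)$.
\item If $0=a<b$, we get \eqref{eq:form2} with $w=(g(b),b)$ and $\gamma=\xi+c$.
\item If $a<b=1$, we get the symmetric version of \eqref{eq:form2} with $w=(g(a),a)$ and $\gamma=s-c$.
\end{itemize}

\noindent\emph{Step 2: comparison with $\xi^*$.}
First suppose that some $\tilde z\in Z$ satisfies $\alpha\tilde z+s\va>\tau$. Then $d_L(\tilde z)=0$ and $d_H(\tilde z)<s$, so
\[
\xi<\beta-d_H(\tilde z)=\lim_{\tilde w\to\va}\xi_{\bA}(\tilde z,\tilde w)\le\xi^*.
\]
The same conclusion holds with $\vr$ in place of $\va$. By \eqref{eq:guarantee} and Lemma~\ref{lem:unanimous}, this settles case \eqref{eq:form1}. It also settles case \eqref{eq:form2} when $\gamma=\xi$, since then $G\le s\va$.

In case \eqref{eq:form2} with $\gamma>\xi$, inequality \eqref{eq:guarantee} gives $d_H\le s-\gamma(1-w_H)$ and $d_L<(\gamma-\xi)w_L$. As $w_H<1$, it follows that
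\[
d_H+d_L\frac{1-w_H}{w_L}<s-\xi(1-w_H)=\beta-\xi(2-w_H).
\]
This says that $\xi<\xi_{\bA}(z,w)\le\xi^*$.
\end{proof}

\subsection{Secure Environments}

\begin{prop}[Lower bound]\label{prop:slow}
In a secure environment, every $\xi\in(0,\xi^*)$ is sustainable, with exponentially small $\varepsilon_n$ and errors.
\end{prop}

\begin{proof}
Choose $z$ with $\alpha z>\tau$ and $\kappa(z)>\xi$. Let the aligned agents play $z$, and let the opposed agents play $\va$. We verify the hypothesis of Lemma~\ref{lem:stable}. Both margins are at least a positive constant.

Consider an allowed group without aligned members for which (iv) fails. Let its opposed, friendly, and unfriendly members be fractions $b$, $f$, and $u$ of all agents, and let $w\in Z$ be their average new strategy. Since (iv) fails, some $\nu>0$ is at least every friendly ratio and at most every unfriendly ratio in the group. So $(b,f,u,w)$ is within $O(1/n)$ of the compact set
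\[
\mathcal K=\{(b,f,u,w):\ 0\le b\le\beta,\ (f,u)\in T,\ b+f+u\le\xi,\ w\in Z\}.
\]
Up to $O(1/n)$, the new margins are
\begin{equation}\label{eq:newmargin}
\alpha z-\tau+(\beta-b-f,\,-u)+(b+f+u)w .
\end{equation}

We claim that \eqref{eq:newmargin} has a positive coordinate at every point of $\mathcal K$. Otherwise, put $\tilde f=f-(\beta-b)$. The first coordinate gives $\tilde f\ge\alpha z_H-\tau_H>0$, so $(\tilde f,u)\in T$. Moreover, $\beta+\tilde f+u=b+f+u\le\xi$, and $(\tilde f,u,w)$ satisfies the constraint in \eqref{eq:kappa}. This contradicts $\kappa(z)>\xi$.

By compactness, there is $\delta>0$ such that $\max(m'_H,m'_L)\ge\delta$ for all these deviations and all large $n$. Decrease $\delta$ so that $\alpha z-\tau>\delta\one$. If the group has no friendly member, then $m'_H\ge\alpha z_H-\tau_H-O(1/n)\ge\delta$. Likewise, if it has no unfriendly member, then $m'_L\ge\delta$. Hence one of (i)--(iii) holds.
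\end{proof}

\begin{prop}[Upper bound]\label{prop:sup}
In a secure environment, no finite $\xi\ge\xi^*$ is sustainable.
\end{prop}

\begin{proof}
Suppose that $\{\Sigma_n\}$ meets Definition~\ref{def:sus}. Take $n$ large, and let $z$ be the average strategy of the aligned agents. Since $\xi>\beta$, all opposed agents may switch together to $\va$ or to $\vr$. Lemma~\ref{lem:attack}(c) therefore gives $\alpha z>\tau$, and so $\kappa(z)\le\xi$.

Choose $(f,u,w)$ attaining $\kappa(z)$, and choose $\nu>0$ with $f\le F(\nu)$ and $u\le U(\nu)$. Form a group of at most $\xi n$ agents from all opposed agents, $fn-O(1)$ friendly agents with ratio at most $\nu$, and $un-O(1)$ unfriendly agents with ratio at least $\nu$. Let all members play $w$. By \eqref{eq:kappa}, both new margins are at most $O(1/n)$. By Lemma~\ref{lem:attack}(b), both new errors are at least $\frac13$. Hence $x_W\ge P_W/4$ in both states.

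We now adjust the deviation so that $x_L=\nu x_H$. Suppose that $x_L<\nu x_H$, and let the members play $(1-t)w+t\va$ for $t\in[0,1]$. Then $x_H$ and $x_L$ are continuous in $t$, and $x_L$ is nondecreasing. At $t=1$ every member always votes for $\bA$, so $x_H\le0$. Some $t$ therefore gives $\nu x_H=x_L\ge P_L/4$. If instead $x_L>\nu x_H$, we move toward $\vr$ and reach equality with $x_H\ge P_H/4$.

Now $x_L=\nu x_H>0$. By \eqref{eq:gain}, a friendly member $i$ gains $|c_{iL}|(\nu-\nu_i)x_H\ge0$, and an unfriendly member $j$ gains $|c_{jL}|(\nu_j-\nu)x_H\ge0$. Each opposed member gains at least $\min(P_H,P_L)/4$. This contradicts $\varepsilon_n\to0$.
\end{proof}

\section{Proofs of the Corollaries}\label{apx:coro}

In this section $\rho=(1-w_H)/w_L$ for $w\in\Gamma\setminus\{\va\}$.

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
The set $Z$ is the parallelogram with vertices $\va$, $z^*=(p,q)$, $\vr$, and $\one-z^*$.

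Suppose that $\alpha q\ge\tau_L$. Every $z\in Z$ satisfies $z_H+\lambda z_L\le1$, where $\lambda=(1-p)/q<1$. Hence
\[
d_H+d_L\ge d_H+\lambda d_L\ge\tau_H+\lambda\tau_L-\alpha=\beta-\Delta\tau_L/q,
\]
and $\xi^*\le\xi^\circ\le\Delta\tau_L/q$. Conversely, take $z$ on the edge from $\va$ to $z^*$ with $\alpha z_L=\tau_L$. Then $\alpha z_H\le\tau_H$, since otherwise a small move toward $\vr$ would show that the environment is secure. So $d_L=0$ and $\beta-d_H=\Delta\tau_L/q$. Letting $w\to\va$ in $\xi_{\bA}$ gives $\xi^*\ge\Delta\tau_L/q$. The case $\alpha p\ge\tau_H$ is symmetric.

Now suppose that $\alpha z^*<\tau$. We have $1\le\rho\le p/(1-q)$, so $z^*$ maximizes $z_H+\rho z_L$ over $Z$ and minimizes $d_H+\rho d_L$. The numerator of $\xi_{\bA}(z^*,w)$ is
\[
\tau_L-\alpha(1-p)-\rho(\tau_L-\alpha q).
\]
On the edge of $\Gamma$ at $\va$, we have $\rho=p/(1-q)$. The numerator is then $\Delta(\alpha-\tau_L)/(1-q)$, and the denominator has infimum $1$. On the other edge, $w=((1-p)t,1-qt)$ for $t\in[0,1]$, and the numerator is $\Delta(\alpha-\tau_Lt)/(1-qt)$. The value at $t=0$ is positive, so negative terms play no role. Thus $\sup\xi_{\bA}=\Xi(\tau_L;p,q)$, and $\xi_{\bR}$ is symmetric.

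For the last statement, the environment is contested and $\alpha z^*<\tau=(\frac12,\frac12)$. The first term of $\Xi$ is nonpositive. Since $p\le q$, comparing denominators gives $\Xi(\frac12;q,p)\le\Xi(\frac12;p,q)$. With $v=2\alpha-t\in(0,2\alpha]$, it remains to maximize
\[
\frac{\Delta v/2}{(1-2\alpha q+qv)\,(2-2\alpha(1-p)+(1-p)v)} .
\]
This function increases up to $v_0=\sqrt{2(1-2\alpha q)(1-\alpha(1-p))/(q(1-p))}$ and decreases afterward. We have $v_0\ge2\alpha$ exactly when $\alpha\le1/(1+2q-p)$. Substituting $v=\min(v_0,2\alpha)$ gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
The environment is contested, and $d_W=\tau_W-\alpha z_W\ge\alpha/2$ for every $z$. Along $\Gamma$, the function $-I$ is concave in either coordinate. It vanishes at both ends and has maximum $\Delta$. So $-I(w)\ge\Delta w_L$ between $\va$ and a maximizer, and $-I(w)\ge\Delta w_H$ between that maximizer and $\vr$. In both cases $\rho-1=-I(w)/w_L\ge\Delta w_H$. Therefore
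\[
\xi_{\bA}(z,w)=\frac{\alpha I(z)-(\rho-1)d_L}{2-w_H}\le\frac{\alpha\Delta-\alpha\Delta w_H/2}{2-w_H}=\frac{\alpha\Delta}2 .
\]
Equality holds when $I(z)=\Delta$ and $w=\vr$, and $\xi_{\bR}$ is symmetric. For sharpness, let $q\to1$ and $p\to0$ with $p+q>1$ in Corollary~\ref{cor:binary}. The breakpoint $1/(1+2q-p)$, beyond which $\xi^*>\alpha\Delta/2$, tends to $\frac13=\frac23\cdot\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trade}]
(a) Under the first condition, $T$ has no point with $f,u>0$, so $\kappa(z)=\infty$ whenever $\alpha z>\tau$.

Under the second condition, take $z\in\Gamma^+$ with $\alpha z>\tau$. We show that $\kappa(z)=\infty$ even if $T$ is enlarged to $[0,\alpha_F]\times[0,\alpha_U]$. Suppose that $(f,u,w)$ is feasible. Adding $(\alpha_F-f)\va+(\alpha_U-u)\vr$ to the constraint gives $\alpha z+(1-\alpha)\tilde w\le(\mu,1-\mu)$ for some $\tilde w\in Z$. Equivalently,
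\[
\alpha z\le(1-\alpha)(\one-\tilde w)+(\alpha+\mu-1)\va+(\alpha-\mu)\vr .
\]
The three coefficients are positive and sum to $\alpha$. The open segment between $\va$ and $\vr$ lies in the interior of $Z$, so the right side is $\alpha$ times an interior point of $Z$. This contradicts the Pareto-maximality of $z$.

(b) For every $z$, the choice $(f,u)=\alpha\one-\tau$ and $w=\one-z$ is feasible and has $\beta+f+u=\alpha$. So $\xi^*\le\alpha$. Conversely, summing the coordinates of the constraint gives $\alpha I(z)+(\beta+f+u)I(w)\le0$. Hence $\kappa(z)\ge\alpha I(z)/\Delta$, which equals $\alpha$ for the given $z$.
\end{proof}

\section{Proofs of the Extensions}\label{apx:ext}

\subsection{Proof of Theorem~\ref{thm:exact}}

We use the standard fact that the distribution function $\Phi$ of a sum of independent Bernoulli variables is log-concave. Thus, for each integer $j\ge1$, the ratio $\Phi(t-j)/\Phi(t)$ is nondecreasing over the integers $t$ with $\Phi(t)>0$.

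Suppose that $n$ is large and $\varepsilon_n=0$. Each alternative wins with positive probability in some state. By mutual absolute continuity it does so in both states, so $e_H,e_L>0$.

\medskip\noindent\emph{Step 1: the two errors are within a factor $O(n)$ of each other.}
By Lemma~\ref{lem:attack}(a), some aligned agent $i$ plays a point of $[c,1-c]^2$. Fix a state $W$. Let $\Phi$ be the distribution function of the number of correct votes of the others, and let $t$ be the value at which $i$ is pivotal. Then
\[
c\,\Phi(t)\le e_W\le\Phi(t),\qquad \pi_W=\Phi(t)-\Phi(t-1).
\]
If $\pi_W<\Phi(t)/n$, log-concavity gives $\Phi(t)\ge(1-1/n)^{n-1}\Phi(n-1)\ge\frac13$, which contradicts $e_W\to0$. Hence $e_W/n\le\pi_W\le e_W/c$. Agent $i$ gains nothing by moving to $\va$ or to $\vr$, so \eqref{eq:pivot} gives $\pi_H=\Theta(\pi_L)$. Therefore $e_H/e_L$ and $e_L/e_H$ are both $O(n)$.

\medskip\noindent\emph{Step 2: a group can multiply one error by much more.}
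Fix an allowed group $D$ of $\Omega(n)$ opposed agents. Every strategy has $z_H+z_L\ge1-\Delta>0$. So in some state $W$, the number $X$ of correct votes from $D$ has mean $\Omega(n)$. Let $j=\lfloor\Ex X/2\rfloor$. Now let $Y$ be the number of correct votes from outside $D$, let $\Phi$ be its distribution function, and let $t$ be the integer such that an error occurs exactly when $X+Y\le t$. If $D$ switches to the constant vote that is incorrect in $W$, then $e'_W=\Phi(t)$. Before the switch,
\[
e_W\le\Pr[X<j]\,\Phi(t)+\Phi(t-j).
\]
If $\Phi(t)\ge\frac13$, the deviation benefits every member. Otherwise $t<t_0$, where $t_0$ is the least integer with $\Phi(t_0)\ge\frac13$. Hoeffding's inequality gives $t_0\le\Ex Y+O(\sqrt n)$. It also shows that $\Pr[X<j]$ and $\Phi(t_0-j)$ are $\exp(-\Omega(n))$. By log-concavity,
\[
\frac{e_W}{e'_W}\le\Pr[X<j]+\frac{\Phi(t_0-j)}{\Phi(t_0)}\le\exp(-\Omega(n)).
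\]
By \eqref{eq:gain} and Step 1, every member gains at least $P_W(e'_W-e_W)-O(n)\,e_W>0$. This contradicts $\varepsilon_n=0$. \qed

\subsection{Proof of Theorem~\ref{thm:states}}

Accuracy vectors and the curves $\Gamma,\Gamma^+$ refer to the pair $(Q_H,Q_L)$. By the Neyman--Pearson lemma, each point of $\Gamma^+$ is realized by an \emph{increasing cutoff strategy}. Such a strategy votes $\bR$ below some signal $j_0$, votes $\bA$ above it, and may mix at $j_0$. Each point of $\Gamma$ is realized by a \emph{decreasing} cutoff strategy, defined in the opposite way.

Suppose that a function $V$ of the signal is nonpositive below $j_0$ and nonnegative above $j_0$. For $k<k'$ and $\lambda=Q_{k'}(j_0)/Q_k(j_0)$, every term $(Q_{k'}(j)-\lambda Q_k(j))V(j)$ is nonnegative. Writing $\Ex_k$ for expectation under $Q_k$, we get
\begin{equation}\label{eq:crossing}
\Ex_{k'}V\ge\lambda\,\Ex_kV .
\end{equation}

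\noindent\emph{Upper bound.}
Suppose that an opposed agent plays a strategy $\sigma$ whose accuracy vector is not in $\Gamma$. Some decreasing cutoff strategy $\tilde\sigma$ is at most as accurate in both $H$ and $L$, and less accurate in one of them. Apply \eqref{eq:crossing} to $V=\sigma-\tilde\sigma$. From $\Ex_HV\ge0\ge\Ex_LV$ we obtain $\Ex_kV\ge0$ for $k\ge H$ and $\Ex_kV\le0$ for $k\le L$. So $\tilde\sigma$ dominates $\sigma$, and Lemma~\ref{lem:dom}(a) remains true. Raising the error in $H$ or $L$ to $\frac13$ still gives every opposed agent a constant gain, because all errors were $o(1)$ before. The proofs of Lemma~\ref{lem:attack} and Proposition~\ref{prop:cup} therefore apply unchanged.

\medskip\noindent\emph{Cutoff strategies are undominated.}
Consider an aligned agent $i$ and an increasing cutoff strategy $\sigma$ with cutoff $j_0$. Against a profile with pivot probabilities $\pi_k$, her utility is a constant plus $\sum_j\phi(j)\sigma(j)$, where
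\[
\phi(j)=\sum_kP_k\pi_k\big(v_i(k,\bA)-v_i(k,\bR)\big)Q_k(j).
\]
If all $\pi_k>0$, then $\phi(j)/Q_L(j)$ increases strictly in $j$. Use the profiles of Appendix~\ref{apx:dom} with $S=\{M\}$ and $S=\{1\}$, and call the resulting functions $\phi^+$ and $\phi^-$. The probability $Q_k(M)$ increases strictly in $k$, and $Q_k(1)$ decreases strictly in $k$. So $\phi^+>0>\phi^-$ at all signals when $n$ is large.

Some positive combination of $\phi^+$ and $\phi^-$ vanishes at $j_0$. It is negative below $j_0$ and positive above it. A strategy that is at least as good as $\sigma$ against both profiles must therefore agree with $\sigma$ away from $j_0$. Since $\phi^+(j_0)>0>\phi^-(j_0)$, it also agrees at $j_0$. Thus $\sigma$ is undominated. With signs reversed, the same holds for opposed agents and decreasing cutoff strategies.

\medskip\noindent\emph{Lower bound.}
In the contested case, take the profile of Proposition~\ref{prop:clow}. In the secure case, take that of Proposition~\ref{prop:slow} with $T$ enlarged to $[0,\alpha_F]\times[0,\alpha_U]$. This is possible for every $\xi$ by the proof of Corollary~\ref{cor:trade}(a). In both cases, every allowed deviation without aligned agents satisfies one of (i)--(iii) of Lemma~\ref{lem:stable}. After the adjustment in the proof of that lemma, all non-partisans play undominated cutoff strategies, and the aligned agents share one cutoff $j_0$.

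For any deviation without aligned agents, including the empty one, let $V(j)=\frac1n\sum_i\sigma'_i(j)-\mu$. Because $\alpha>\max(\mu,1-\mu)$, for large $n$ this function is negative below $j_0$ and positive above it. The margin in state $k$ is $\Ex_kV$ for $k\ge H$ and $-\Ex_kV$ for $k\le L$. Let $q_0=\min_{k,j}Q_k(j)$. By \eqref{eq:crossing}, a margin of at least $\delta/2$ in $H$ gives a margin of at least $q_0\delta/2$ in every state $k\ge H$. The same holds for $L$ and the states $k\le L$.

Let $\eta=\exp(-q_0^2\delta^2n/2)$. All original errors are at most $\eta$. Every deviating group has a member who, in each state, either prefers the target or faces a new error of at most $\eta$. If she does not lose, the argument of Lemma~\ref{lem:stable} with $K$ terms gives $|x_k|\le KB\eta$ in every state. So no agent gains more than $K^2B^2\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:network}}

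Let $s=\beta-\xi$. If $\xi<\xi^*$, the proof of Proposition~\ref{prop:clow} applies, because it uses the size bound only for groups without aligned members.

Next, suppose that $\{\mathcal C_n\}$ is sustainable. For large $n$, fix an allowed group of $\xi n+O(1)$ opposed agents. Let $z$ be the average strategy of the aligned agents, and let $w$ be that of the remaining opposed agents, with $w=\va$ if there are none. Then $w_H+w_L\le1$. The group can switch to $\va$ or to $\vr$, so Lemma~\ref{lem:attack}(c) gives $\alpha z+sw>\tau$. The environment is contested, so $s>0$. We have $d_W\le sw_W$, with strict inequality whenever $d_W>0$. Hence $d_H+d_L<s$, which gives $\xi<\xi^\circ$.

Finally, suppose that $\xi<\xi^\circ$ and that there are $\exp(o(n))$ maximal groups. Choose $z$ with $d_H+d_L<s$. Then $\alpha I(z)\ge\beta-d_H-d_L>\xi$. Choose $\lambda\in(0,1)$ and $\delta>0$ such that
\[
\lambda s>d_H+3\delta,\qquad(1-\lambda)s>d_L+3\delta,\qquad\alpha I(z)>\xi+3\delta .
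\]
Let the aligned agents play $z$. Independently assign each opposed agent the strategy $\va$ with probability $\lambda$, and $\vr$ otherwise. At least $sn-O(1)$ opposed agents lie outside each maximal group. By Hoeffding's inequality and a union bound, for large $n$ some assignment leaves at least $(\lambda s-\delta)n$ opposed players of $\va$ and $((1-\lambda)s-\delta)n$ opposed players of $\vr$ outside every maximal group. Fix such an assignment.

Consider an allowed deviation without aligned members, possibly the empty one. If it has no friendly member, then $m'_H\ge\delta$. If it has no unfriendly member, then $m'_L\ge\delta$. Moreover, $m_H+m_L=\alpha I(z)+O(1/n)$. Each deviator starts at $\va$ or $\vr$, so she lowers this sum by at most $1/n$. Hence $m'_H+m'_L\ge2\delta$, and at least one new margin is at least $\delta$. One of (i)--(iii) of Lemma~\ref{lem:stable} therefore holds, and $\{\mathcal C_n\}$ is sustainable. \qed

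\end{document}
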